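\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Wz}{W^{s,p}_0}
\newcommand{\Tl}{\mathcal L_{sp}}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{A capacity criterion for Hopf's lemma for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p\ge2$ we prove that Hopf's lemma for $(-\Delta)^s_p$ holds at a boundary point of any open set, provided a Wiener-type series of capacities converges. For bounded subsets of a half-space, convergence is also necessary. In particular, the interior ball condition can be replaced by an interior Dini condition, which is sharp. For all $p>1$ we also show that $(-\Delta)^s_p(1-|x|^2)^s_+$ is positive in the unit ball and continuous up to the sphere, and we compute its boundary value.
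\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

Let $n\ge1$, $s\in(0,1)$ and $p>1$. Dropping the normalizing constant, we write
\[
Lu(x)=(-\Delta)^s_pu(x)=P.V.\int_{\R^n}G(u(x)-u(y))\,k(x,y)\dd y,
\]
where $G(t)=|t|^{p-2}t$ and $k(x,y)=|x-y|^{-n-sp}$. The tail space $\Tl$ consists of the functions with $\int|u|^{p-1}(1+|y|)^{-n-sp}\dd y<\infty$.

Hopf's lemma in an open set $\Omega$ says that a nontrivial nonnegative supersolution leaves the boundary at least as fast as $d^s$, where $d(x)=\operatorname{dist}(x,\R^n\setminus\Omega)$. Two explicit functions govern this question:
\[
h(x)=(x_n)_+^s,\qquad \psi(x)=(1-|x|^2)^s_+ .
\]
The first belongs to $W^{s,p}_{loc}(\R^n)\cap\Tl$ and satisfies $Lh=0$ in $\HH=\{x_n>0\}$, see \cite[Section 3]{IMS}. For $p=2$, $L\psi$ is constant in $B_1$ \cite{Ge}. Li and Zhang \cite{LZ} proved that $L\psi$ is bounded in $B_1$ when $p>2$, and deduced a point-wise Hopf's lemma under the uniform interior ball condition. Related results are the bound for $L(d^s)$ near a $C^{1,1}$ boundary in \cite{IMS} and the computations in \cite{CFGQ}. We begin by sharpening the result of Li and Zhang on $\psi$.

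\begin{Theorem}[The ball]\label{t1}
Let $p>1$. Then $L\psi$ is positive and continuous in $B_1\setminus\{0\}$, and it extends continuously to $\partial B_1$ with the value
\begin{equation}\label{value}
2^{s(p-2)}(p-1)\,\mathrm B\big(1-s,s(p-1)\big)\,\pi^{\frac{n-1}2}\,
\frac{\Gamma\big(\frac{1+s(p-2)}2\big)}{\Gamma\big(\frac{n+s(p-2)}2\big)} .
\end{equation}
If $p>\frac2{2-s}$, it is also positive and continuous at $0$, so $0<c\le L\psi\le C$ in $B_1$. If $p\le\frac2{2-s}$, then $L\psi(x)\to+\infty$ as $x\to0$.
\end{Theorem}

For $n=1$, $s=\frac12$ and $p=4,6,8$, formula \eqref{value} gives the limits $3\pi$, $\frac{15\pi}2$, $\frac{35\pi}2$ listed in the appendix of \cite{LZ}.

Our main purpose is to find the condition that should replace the interior ball. Divide $\HH$ into the closed Whitney cubes
\[
Q=\ell\,(j+[0,1]^{n-1})\times[\ell,2\ell],\qquad \ell\in2^{\mathbb Z},\ j\in\mathbb Z^{n-1}.
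\]
Let $x_Q$ be the center of $Q$, and $Q^*$ the concentric open cube of side $2\ell$. Put $[\zeta]^p=\frac12\iint|\zeta(x)-\zeta(y)|^pk(x,y)\dd x\dd y$. For a relatively closed set $E\subset\HH$, define the normalized capacity
\[
c_Q(E)=\ell^{sp}\inf\big\{[\zeta]^p:\ \zeta\in C_c^\infty(Q^*),\ 0\le\zeta\le1,\ \zeta=1\text{ near }E\cap Q\big\}.
\]
For an open set $\Omega$ with $0\in\partial\Omega$, set
\[
\W(\Omega)=\sum_{Q\cap\overline{B_1}\ne\emptyset}\frac{c_Q(\HH\setminus\Omega)}{|x_Q|^n}.
\]
Differential inequalities are meant in the weak sense of Section 2. This includes point-wise inequalities for functions in $C^{1,1}_{loc}(\Omega)\cap\Tl$, the setting of \cite{LZ}.

\begin{Theorem}[Hopf]\label{t2}
Let $p\ge2$, $\Lambda\ge0$, and let $\Omega\subset\R^n$ be open, with $0\in\partial\Omega$ and $\W(\Omega)<\infty$. Suppose that $u\in W^{s,p}_{loc}(\Omega)\cap\Tl$ is not a.e.\ zero and
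\begin{equation}\label{super}
\begin{cases}
Lu+\Lambda(u+u^{p-1})\ge0&\text{in }\Omega,\\
u\ge0&\text{in }\R^n .
\end{cases}
\end{equation}
Then
\begin{equation}\label{avg}
\liminf_{r\to0}\,r^{-n-s}\int_{B_r}u\dd x>0,
\end{equation}
and there is $c>0$ such that, for a.e.\ $x\in\Omega$ near $0$,
\begin{equation}\label{point}
u(x)\ge c\,|x|^s\Big(\frac{d(x)}{|x|}\Big)^{\frac{sp}{p-1}} .
\end{equation}
In particular $u(x)\ge c_\kappa|x|^s$ near $0$ in each non-tangential region $\{d(x)\ge\kappa|x|\}$.
\end{Theorem}

The condition is exact for subsets of a half-space.

\begin{Theorem}[Converse]\label{t3}
Let $p\ge2$, and let $\Omega\subset\HH$ be bounded and open, with $0\in\partial\Omega$ and $\W(\Omega)=\infty$. If $u\in\Wz(\Omega)$ and $Lu\le\Lambda$ in $\Omega$ for some constant $\Lambda$, then
\[
\lim_{r\to0}\ \operatorname*{ess\,sup}_{B_r\cap\HH}\frac{u_+}{x_n^s}=0 .
\]
\end{Theorem}

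Theorem \ref{t3} applies to the solution of $Lu=1$ in $\Wz(\Omega)$, which satisfies \eqref{super}. Hence, for bounded $\Omega\subset\HH$, \emph{all nontrivial solutions of \eqref{super} satisfy \eqref{avg} if and only if $\W(\Omega)<\infty$.} For graph domains the criterion is explicit and does not depend on $s$ or $p$.

\begin{Corollary}\label{cor}
Let $n\ge2$, $p\ge2$ and $0<R\le1$.
\begin{enumerate}
\item[(a)] Let $\varphi\ge0$ be Lipschitz, $\varphi(0)=0$, and $\Omega\cap B_R=\{x_n>\varphi(x')\}\cap B_R$. Then $\W(\Omega)<\infty$ if and only if $\int_{|x'|<1}\varphi(x')|x'|^{-n}\dd x'<\infty$.
\item[(b)] Let $\omega:[0,1]\to[0,1]$ be continuous and nondecreasing, and let $P=\{x\in B_R:x_n>|x'|\omega(|x'|)\}$. Then $\W(P)<\infty$ if and only if $\int_0^1\omega(t)\frac{\dd t}t<\infty$.
\item[(c)] Let $\omega$ satisfy this Dini condition. Suppose that $\Omega$ is bounded and that each point of $\partial\Omega$ is the vertex of a congruent copy of $P$ contained in $\Omega$. Then every $u$ as in Theorem \ref{t2} satisfies $u\ge c\,d^s$ a.e.\ in $\Omega$ near $\partial\Omega$, for some $c>0$.
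\end{enumerate}
\end{Corollary}

The Hopf's lemma of \cite{LZ} is contained in the case $\omega(t)=\min\{Ct,1\}$ of (c). Part (c) covers all bounded $C^{1,\alpha}$ and $C^{1,\mathrm{Dini}}$ domains. Part (a) goes beyond Dini conditions. For instance, let $\varphi$ consist of tents of slope one and height $2^{-j}/j$, centered at the points $2^{-j}e_1$ for large $j$. The integral in (a) is comparable to $\sum j^{-n}<\infty$, although $\varphi(x')\le|x'|\omega(|x'|)$ holds for no Dini modulus $\omega$.

To our knowledge, for $p\neq2$ the lower bound with exponent $s$ was previously known only under an interior ball condition \cite{DQ,CLQ,LZ,OS}; see the recent account in \cite{BQ}. Biswas and Quaas \cite{BQ} obtain Hopf-type bounds at conical points, with an exponent determined by the cone. Ataei \cite{At} and Nystr\"om \cite{Ny} prove boundary Harnack inequalities in rough domains, which compare two solutions with each other. The Wiener criterion of \cite{KLL} concerns continuity at the boundary and involves a different series.

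In the linear case much more is known. Grube \cite{Gr} proved Hopf's lemma for stable operators under an interior Dini condition. For $p=2$, our series is Aikawa's test for minimal thinness \cite{Ai}, which follows work of Beurling \cite{Be} and Dahlberg \cite{Da}, and the integral in (a) is Burdzy's \cite{Bu}. Kim, Song and Vondra\v cek \cite{KSV1,KSV2} extended these tests to stable processes. The new case in Theorems \ref{t2} and \ref{t3} is therefore $p>2$, where Green and Martin representations are unavailable. We replace them by energy identities, which show that the $L^1$ effect of an obstacle on a solution is \emph{linear} in its capacity.

Several tools are borrowed. Comparison with a tangent half-space solution appears in \cite{RS} for linear operators. Barriers with a distant bump are used in \cite{IMS,DQ,LZ}. The touching argument of Lemma \ref{sup} is modeled on the $L^1$--$L^\infty$ estimate of Caffarelli and Silvestre \cite{CS}. The iteration in Proposition \ref{iter} is in the spirit of the potential estimates of \cite{KM}.

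\begin{remark}
We do not prove Theorems \ref{t2} and \ref{t3} for $1<p<2$, and we claim necessity only when $\Omega\subset\HH$.
\end{remark}

Section 2 collects the tools, and Section 3 proves Theorem \ref{t1}. Theorems \ref{t2} and \ref{t3} are proved in Sections 4 and 5, and Corollary \ref{cor} in Section 6. The letters $c,C$ denote positive constants that may change at each occurrence.

\section{Preliminaries}

Except in Section 3, we assume $p\ge2$. We write $B_r^+=B_r\cap\HH$, $\delta u=u(x)-u(y)$ and $\mathrm d\nu=\frac12k(x,y)\dd x\dd y$. A dyadic number is an integer power of $2$. We use the inequalities
\begin{gather}
c(|a|+|b|)^{p-2}(a-b)\le G(a)-G(b)\le C(|a|+|b|)^{p-2}(a-b)\qquad(a\ge b),\label{G}\\
|a|^p-|b|^p-pG(b)(a-b)\ge c|a-b|^p.\label{conv}
\end{gather}

Let $\Wz(D)$ be the closure of $C_c^\infty(D)$ in $W^{s,p}(\R^n)$. For $u\in W^{s,p}_{loc}(D)\cap\Tl$, the inequality $Lu\le f$ in $D$ means
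\[
\langle Lu,\xi\rangle:=\iint G(\delta u)\,\delta\xi\dd\nu\le\int f\xi\qquad\text{for all }0\le\xi\in C_c^\infty(D).
\]
The reverse inequality is defined in the same way. By density we may use nonnegative $\xi\in W^{s,p}(\R^n)$ with compact support in $D$, if $f\in L^{p'}_{loc}(D)$. We may use all nonnegative $\xi\in\Wz(D)$ if $D$ and $f$ are bounded and $u\in W^{s,p}$ near $\overline D$. For $u\in C^{1,1}_{loc}(D)\cap\Tl$ the principal value converges locally uniformly, so point-wise inequalities imply weak ones. We recall five standard facts.

\smallskip
\noindent(F1) If $0\le\xi_i\in\Wz(D_i)$, then $\min\{\xi_1,\xi_2\}\in\Wz(D_1\cap D_2)$. In particular, a function of $W^{s,p}(\R^n)$ lying between $0$ and an element of $\Wz(D)$ belongs to $\Wz(D)$. If $D$ is a ball or a half-ball, $\Wz(D)$ consists of the functions of $W^{s,p}(\R^n)$ that vanish a.e.\ outside $D$.

\smallskip
\noindent(F2) \emph{Comparison.} If $\xi=(v-u)_+$ is an admissible test function for $u$ and $v$, and $\langle Lv-Lu,\xi\rangle\le0$, then $\xi=0$. Indeed, the integrand is at least $c|\delta\xi|^p$.

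\smallskip
\noindent(F3) If $u=v$ in an open set $D$, then in $D$, weakly,
\[
Lv(x)-Lu(x)=\int_{\R^n\setminus D}\big[G(u(x)-v(y))-G(u(x)-u(y))\big]k(x,y)\dd y .
\]

\noindent(F4) Let $u,v\in W^{s,p}_{loc}(\R^n)\cap\Tl$ satisfy $Lu\le A$ and $Lv\le A$ in $D$, with $A$ constant. Then $L\max\{u,v\}\le A$ in $D$. To see this, note that $Lu\le A$ means that no compactly supported downward perturbation of $u$ in $D$ lowers $J(u)=\frac1p[u]^p-A\int u$. (Differences of $J$ are taken under the integral sign.) Let $Y$ be such a perturbation of $\max\{u,v\}$. The inequality $|\delta\max\{Y,u\}|^p+|\delta\min\{Y,u\}|^p\le|\delta Y|^p+|\delta u|^p$ gives $J(\max\{Y,u\})\le J(Y)$. Repeating this with $v$ gives $J(\max\{u,v\})\le J(Y)$.

\smallskip
\noindent(F5) Let $D$ be bounded and $g\in W^{s,p}_{loc}(\R^n)\cap\Tl$. By \eqref{conv}, $\iint(|\delta u|^p-|\delta g|^p)\dd\nu$ has a unique minimizer $u\in g+\Wz(D)$, and $Lu=0$ in $D$. We call $u$ the solution in $D$ with datum $g$. Solutions of $Lu=0$ are continuous in $D$ \cite{DKP} and are viscosity solutions \cite{KKL}. Thus, if a $C^2$ function $\phi$ touches $u$ from below at $x$ in a ball $B_\rho(x)\Subset D$, then $L(\phi\chi_{B_\rho(x)}+u\chi_{\R^n\setminus B_\rho(x)})(x)\ge0$.

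\smallskip
For $\zeta\in C_c^\infty(Q^*)$ we have $\int|\zeta|^p\le C\ell^{sp}[\zeta]^p$. Together with scaling, this gives
\begin{equation}\label{cap}
c|E\cap Q|\le c_Q(E)\le C|Q|,\qquad c_Q(E)=0\ \text{ if }E\cap Q=\emptyset .
\end{equation}
For dyadic $r$ put
\[
\gamma(E,r)=r^{-n}\sum_{Q\cap\overline{B_r}\neq\emptyset}c_Q(E)=\gamma(E/r,1).
\]
Since $|x|$ is comparable to $|x_Q|$ on $Q$, the series $\W(\Omega)$ is comparable to $\sum_{r\le1}\gamma(\HH\setminus\Omega,r)$. All sums over $r$ run over dyadic values.

\begin{Lemma}\label{model}
Let $K\subset\HH$ be compact and $D=B_1^+\setminus K$. Let $g=\theta h$, with $\theta$ smooth and $0\le\theta\le1$, and let $v$ be the solution in $D$ with datum $g$. Then $0\le v\le h$. If $O$ is open and $g$ vanishes in a neighborhood of $O\setminus D$, then $Lv\le0$ in $O$.
\end{Lemma}
\begin{proof}
Both $v_-$ and $(v-h)_+$ are at most $|v-g|$, so they vanish by (F1) and (F2). Let $0\le\xi\in C_c^\infty(O)$ and $t>0$. We have $\min\{v,t\xi\}\le\min\{g,t\xi\}+|v-g|$, and $\min\{g,t\xi\}$ has compact support in $D$. Hence $(v-t\xi)_+$ is a competitor for $v$. Since $|\delta(v-t\xi)_+|\le|\delta(v-t\xi)|$, it follows that $\iint(|\delta(v-t\xi)|^p-|\delta v|^p)\dd\nu\ge0$. Divide by $t$ and let $t\to0$.
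\end{proof}

\begin{Lemma}[Barrier]\label{barrier}
Let $u\in W^{s,p}_{loc}(\Omega)\cap\Tl$ satisfy \eqref{super}. Let $D$ be bounded and open, and let $V\in\Wz(D)$ satisfy $0\le V\le\lambda\le1$ and $LV\le A$ in $D$. Let $\tau\ge0$ be such that $(V-\tau)_+$ has compact support in $\Omega$. There is $c_0=c_0(p)>0$ such that $u\ge V-\tau$, provided
\[
A+2\Lambda\lambda\le c_0\inf_{x\in D}\int_Fu(y)^{p-1}k(x,y)\dd y
\]
for some measurable set $F$ at positive distance from $D$.
\end{Lemma}
\begin{proof}
Put $Z=V-\tau+u\chi_F$. By (F3) and \eqref{G}, $LZ\le A-c_0\int_Fu^{p-1}k\dd y\le-2\Lambda\lambda$ in $D$. The function $(Z-u)_+=(V-\tau-u)_+$ belongs to $\Wz(D)$ and has compact support in $\Omega$. Where it is positive, $\Lambda(u+u^{p-1})\le2\Lambda\lambda$. Now apply (F2).
\end{proof}

The next estimate is linear in the perturbation and uniform up to $\partial\HH$.

\begin{Lemma}\label{product}
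Let $x\in B_2^+$ and $0<\rho\le1$. Let $\eta\in C^2(B_\rho(x))$ satisfy $a:=\eta(x)\in[0,1]$ and $|\nabla\eta|+|D^2\eta|\le A$. Then
\[
\Big|P.V.\int_{B_\rho(x)}\big[G(\delta(\eta h))-G(a\,\delta h)\big]k(x,y)\dd y\Big|\le CA(1+A)^{p-2}\rho^{1-s}.
\]
In particular, if $\chi\in C_c^\infty(\R^n)$, $0\le\chi\le1$ and $0\le t\le1$, then
\begin{equation}\label{cut}
|L((1-t\chi)h)|\le C_\chi t\quad\text{in }B_1^+ .
\end{equation}
\end{Lemma}
\begin{proof}
Where $x_n/2\le|x-y|<\rho$, we have $|\delta h|+h(y)\le C|x-y|^s$ and $|\delta(\eta h)-a\delta h|\le CA|x-y|^{1+s}$. By \eqref{G}, this region contributes at most $CA(1+A)^{p-2}\rho^{1-s}$.

In the remaining ball, substitute $y=x+x_nz$ with $|z|<r:=\min\{\rho/x_n,\frac12\}$. Its contribution is $x_n^{-s}(\Phi(\xi_1)-\Phi(a\xi_0))$, where
\[
\Phi(\xi)=P.V.\int_{B_r}\frac{G(\xi(0)-\xi(z))}{|z|^{n+sp}}\dd z,\qquad \xi_0=(1+z_n)^s,\qquad \xi_1=\eta(x+x_nz)\,\xi_0 .
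\]
If $\xi,\xi'$ have $C^2(B_r)$ norms at most $N$ and the same gradient at $0$, then \eqref{G} gives
\begin{equation}\label{Phi}
|\Phi(\xi)-\Phi(\xi')|\le CN^{p-2}\|D^2(\xi-\xi')\|_\infty\,r^{p(1-s)} .
\end{equation}
Since $\Phi$ vanishes on affine functions, $|\Phi(\xi_0)|\le Cr^{p(1-s)}$.

Put $b=Ax_n$, so that $\|\xi_1-a\xi_0\|_{C^2(B_r)}\le Cb$. Write $\nabla\xi_1(0)=a'se$ with $a'\ge0$ and $|e|=1$. Then $|a'-a|+a|e-e_n|\le Cb$. Hence $\xi_2=a'(1+e\cdot z)^s$ satisfies $\|\xi_2-\xi_1\|_{C^2(B_r)}\le Cb$, and it has the same gradient as $\xi_1$ at $0$. By orthogonal invariance, $\Phi(\xi_2)=(a')^{p-1}\Phi(\xi_0)$. So \eqref{Phi} yields
\[
|\Phi(\xi_1)-\Phi(a\xi_0)|\le Cb(1+b)^{p-2}r^{p(1-s)} .
\]
This proves the first claim, because $x_n^{1-s}r^{p(1-s)}\le\rho^{1-s}$.

For \eqref{cut}, take $\rho=1$ and $\eta=1-t\chi$, and use $Lh=0$. Outside $B_1(x)$ the difference of the two integrands is at most $Ct|x-y|^{-n-s}$.
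\end{proof}

\section{Proof of Theorem \ref{t1}}

In this section $p>1$. For $|x|\le1$ put $a=1-|x|^2$, $\beta=s(p-1)$ and $T(t)=G(t_+^s-a^s)$. The function $T$ is nondecreasing and $|T(t)|\le|t-a|^\beta$.

\emph{Step 1. A formula with a nonnegative integrand.} For $|x|<1$ we have
\[
P.V.\int T(a-2x\cdot z)|z|^{-n-sp}\dd z=0 .
\]
This is the identity $Lh=0$, which reduces in polar coordinates to the one-dimensional case \cite[Lemma 3.1]{IMS}. Since $1-|x+z|^2=a-2x\cdot z-|z|^2$, it follows that
\begin{equation}\label{formula}
L\psi(x)=\int_{\R^n}f(x,z)\dd z,\qquad f(x,z)=\frac{T(a-2x\cdot z)-T(a-2x\cdot z-|z|^2)}{|z|^{n+sp}}\ge0 .
\end{equation}
The function $f$ is continuous on $\overline{B_1}\times(\R^n\setminus\{0\})$, and $f(x,\cdot)$ never vanishes identically. For $|z|\ge1$ we have $f\le C|z|^{-n-s}$.

\emph{Step 2. Continuity.} Let $x\ne0$ and $r\le1$. Integrating first in the direction of $x$, we get
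\begin{align*}
\int_{B_r}\big[T(a-2x\cdot z)-T(a-2x\cdot z-r^2)\big]\dd z
&\le\frac{Cr^{n-1}}{|x|}\int_{a-2|x|r}^{a+2|x|r}[T(t)-T(t-r^2)]\dd t\\
&\le\frac{Cr^{n+1+\beta}}{|x|},
\end{align*}
because the last integral telescopes to two integrals over intervals of length $r^2$. Summing over dyadic annuli gives $\int_{B_r}f(x,z)\dd z\le Cr^{1-s}/|x|$. So the integral in \eqref{formula} is finite, positive and continuous on $\overline{B_1}\setminus\{0\}$.

For $|x|\le\frac12$ and $|z|\le\frac14$, the numerator of $f$ is at most $C|z|^p$ if $p\ge2$, and at most $C|z|^{2(p-1)}$ if $p<2$. This gives continuity at $0$ when $p>\frac2{2-s}$. Otherwise $f(0,z)\ge c|z|^{2(p-1)-n-sp}$ is not integrable near $z=0$, and Fatou's lemma gives $L\psi(x)\to\infty$.

\emph{Step 3. The boundary value.} Let $x=-e_1$, so that $T(t)=t_+^\beta$. Put $z=2\vartheta_1t\,\vartheta$ with $\vartheta\in\mathbb S^{n-1}$ and $\vartheta_1>0$. The integral in \eqref{formula} becomes
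\[
\int_{\{\vartheta_1>0\}}(2\vartheta_1)^{s(p-2)}\dd\vartheta\ \int_0^\infty\frac{1-(1-t)_+^\beta}{t^{1+s}}\dd t .
\]
Integration by parts shows that the second factor is $(p-1)\mathrm B(1-s,\beta)$. For $q>-1$ we have $\int_{\{\vartheta_1>0\}}\vartheta_1^q\dd\vartheta=\pi^{(n-1)/2}\Gamma(\frac{1+q}2)/\Gamma(\frac{n+q}2)$. This gives \eqref{value}. \qed

\section{Hopf's lemma}

We first show that an $L^1$ deficit below $h$ costs only a proportional loss of slope.

\begin{Lemma}\label{sup}
Let $|x^*|\le1$, $0<R\le1$ and $B=B_R(x^*)$. Let $u\in W^{s,p}_{loc}(\R^n)\cap\Tl$ be nonnegative, with $Lu=0$ in $B\cap\HH$. Then, with $C=C(n,s,p,R)$,
\[
u\ge(1-C\epsilon)h\ \text{ in }B_{R/2}(x^*),\qquad\text{where }\ \epsilon=\int_{\R^n}\frac{(h-u)_+}{(1+|y|)^{n+2s}}\dd y .
\]
\end{Lemma}
\begin{proof}
Replacing $u$ by $u+\tau$ and letting $\tau\to0$ at the end, we may assume $\inf u>0$. Set
\[
q(y)=R^2-|y-x^*|^2,\qquad N=\frac{2(p-1)(n+sp)}{1-s},\qquad t=\sup_{B\cap\HH}q^N\Big(1-\frac uh\Big).
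\]
It suffices to show $t\le C\epsilon$. If $t>0$, the supremum is attained at some $x\in B\cap\HH$. Put $q_0=q(x)\le1$ and $M=tq_0^{-N}\in(0,1)$. Put also $a=1-M$ and $\eta=1-tq^{-N}$. Then $\eta h\le u$ in $B$, with equality at $x$. In $B_{q_0/4}(x)$ we have $q\ge q_0/2$, and hence $|\nabla\eta|+|D^2\eta|\le CMq_0^{-2}$.

Let $\rho\le q_0/4$. By (F5) and the monotonicity of $G$, the function equal to $\eta h$ in $B_\rho(x)$ and to $u$ elsewhere has $L\ge0$ at $x$. Subtract $L(ah)(x)=0$ and use Lemma \ref{product}:
\[
0\le CMq_0^{-2(p-1)}\rho^{1-s}+\int_{\R^n\setminus B_\rho(x)}\big[G(ah(x)-u(y))-G(ah(x)-ah(y))\big]k(x,y)\dd y .
\]
By \eqref{G},
\[
G(ah(x)-u(y))\le G(ah(x)-h(y))+C(1+|y|)^{s(p-2)}(h-u)_+(y).
\]
The difference $G(ah(x)-h(y))-G(ah(x)-ah(y))$ is nonpositive for all $y$. It is at most $-cM$ for $y\in B_1(4e_n)$, since there $h(y)-ah(x)\ge3^s-2^s$. Therefore
\[
cM\le CMq_0^{-2(p-1)}\rho^{1-s}+C\rho^{-n-sp}\epsilon .
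\]
Choose $\rho=\kappa q_0^{2(p-1)/(1-s)}$, with $\kappa=\kappa(n,s,p)\le\frac14$ so small that the first term on the right is absorbed. Then $M\le C\epsilon q_0^{-N}$, that is, $t\le C\epsilon$.
\end{proof}

For the rest of this section, fix a smooth $\theta$ with $0\le\theta\le1$, $\theta=0$ in $B_{4n}$ and $\theta=1$ outside $B_{5n}$. Let $g=\theta h$. Given a compact set $K\subset\HH$, let $v$ be the solution in $B_1^+\setminus K$ with datum $g$. By Lemma \ref{model}, $0\le v\le h$ and $Lv\le0$ in $B_{4n}$.

For dyadic $r\le1$ put $v_r(x)=r^{-s}v(rx)$, and let $\tilde v_r$ be the solution in $B_1^+$ with datum $v_r$. By comparison, $v_r\le\tilde v_r\le h$. For a number $b\ge6n$, to be fixed later, consider the property
\begin{equation*}
\big|\{x\in B_1(be_n):v_r(x)\ge2\}\big|\ge\tfrac12|B_1| .\tag{$P_r$}
\end{equation*}

\begin{Lemma}\label{replace}
If $(P_r)$ holds, then $\int(\tilde v_r-v_r)\dd x\le C\gamma(K,r)$, where $C=C(n,s,p,b)$.
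\end{Lemma}
\begin{proof}
Write $U=v_r$, $\tilde U=\tilde v_r$, $w=\tilde U-U\in\Wz(B_1^+)$ and $K'=K/r$. We estimate
\[
I=\iint\big(|\delta U|^p-|\delta\tilde U|^p\big)\dd\nu
\]
from both sides. The integrals below converge absolutely, because $0\le U\le\tilde U\le h$ and $w=0$ outside $B_1$.

\emph{Step 1. $I\le C\gamma(K,r)$.} By convexity, $I\le-p\langle LU,w\rangle$. Only finitely many cubes $Q$ meet both $K'$ and $\overline{B_1}$, and they satisfy $Q^*\subset B_{4n}$. For each of them take $\zeta_Q$ admissible in the definition of $c_Q(K')$, and put $S=\sum_Q(3\ell_Q)^s\zeta_Q^p$.

Since $w\le h$, the function $(w-S)_+$ vanishes near $K'$. So it belongs to $\Wz(B_1^+\setminus K')$, and $\langle LU,(w-S)_+\rangle=0$. Also $\langle LU,(S-w)_+\rangle\le0$, as $U$ is a subsolution. Hence $-\langle LU,w\rangle\le-\langle LU,S\rangle$.

Fix $Q$, write $\zeta=\zeta_Q$, and put $Y=U+\ell^s$. Because $\langle LU,U\zeta^p\rangle\le0$,
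\[
-\langle LU,\ell^s\zeta^p\rangle\le-\iint G(\delta Y)\,\delta(Y\zeta^p)\dd\nu .
\]
For $|x-y|\le\ell$ we use Caccioppoli's point-wise inequality
\[
-G(\delta Y)\,\delta(Y\zeta^p)\le C\max\{Y(x),Y(y)\}^p|\delta\zeta|^p .
\]
To check it, assume $\delta Y\ge0$. The left side is nonpositive if $\delta\zeta\ge0$. Otherwise $\delta(Y\zeta^p)\ge\zeta(y)^p\delta Y-pY(x)\zeta(y)^{p-1}|\delta\zeta|$, and Young's inequality applies. Since $Y\le C\ell^s$ within distance $\ell$ of $Q^*$, these pairs contribute at most $C\ell^{sp}[\zeta]^p$.

For $|x-y|>\ell$, the integrand is at most $Y(x)^{p-1}Y(y)\zeta(y)^p$ plus the symmetric term. For such pairs with $y\in Q^*$ we have $Y(x)\le C|x-y|^s$. So they contribute at most $C\int\zeta^p\le C\ell^{sp}[\zeta]^p$. Summing over $Q$ and minimizing over the $\zeta_Q$ completes Step 1.

\emph{Step 2. $I\ge c\int w$.} Put $\mathcal A=G(\delta U)-G(\delta\tilde U)$, and note that $\mathcal A\,\delta w\le0$. Since $\langle L\tilde U,w\rangle=0$, we have $I=\iint\mathcal A\,\delta U\dd\nu$.

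Let $j\in\mathbb N$. The function $\min\{U,jw\}$ equals $\min\{r^{-s}(v-g)(r\,\cdot),jw\}$, so it belongs to $\Wz(B_1^+\setminus K')$ by (F1). It is therefore a test function for both equations, and
\[
I=\iint\mathcal A\ \delta(U-jw)_+\dd\nu .
\]
Here $\delta(U-jw)_+=\vartheta\,(\delta U-j\delta w)$ with $\vartheta=\vartheta(x,y)\in[0,1]$. So the integrand is bounded below by the integrable function $-|\mathcal A\,\delta U|$. Letting $j\to\infty$, Fatou's lemma gives
\begin{align*}
I&\ge\iint\mathcal A\ \delta(U\chi_{\{w=0\}})\dd\nu\\
&=\int_{\{w=0\}}U(x)\int_{\{w>0\}}\big[G(U(x)-U(y))-G(U(x)-\tilde U(y))\big]k(x,y)\dd y\dd x .
\end{align*}
The last integrand is nonnegative. If $x$ is in the set in $(P_r)$, the bracket is at least $w(y)$, because $\tilde U\le1$ in $B_1$. This completes Step 2.
\end{proof}

\begin{Proposition}\label{iter}
There are $b\ge6n$, $\sigma>0$ and dyadic numbers $r_0,\rho\in(0,1)$, depending only on $n,s,p$, with the following property. If $\sum_{r\le1}\gamma(K,r)\le\sigma$, then $(P_r)$ holds for all $r=r_j:=r_0\rho^j$, $j\ge0$.
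\end{Proposition}
\begin{proof}
\emph{Step 1. The constants.} The function $\tilde v_1$ is the solution in $B_1^+$ with datum $g$, so it does not depend on $K$. Apply Lemma \ref{barrier} to it, with $F=\R^n\setminus B_{5n}$ and $V=\lambda\psi(4(\cdot-y))$, where $|y|\le\frac34$ and $y_n\ge\frac14$, and let $\tau\to0$. By Theorem \ref{t1}, one small $\lambda$ works for all such $y$. Taking $y=(x',\max\{x_n,\frac14\})$ for $x\in B_{1/2}^+$, we obtain $m_*\in(0,\frac12]$ with
\[
\tilde v_1\ge2m_*h\quad\text{in }B_{1/2}.
\]
Fix $b\ge6n$ with $m_*(b-1)^s\ge4$. Then $(P_1)$ holds, since $v=h$ outside $B_{5n}$.

For $m_*\le m\le1$ define the deficit
\[
\epsilon(m,r)=\int\frac{(mh-v_r)_+}{(1+|y|)^{n+2s}}\dd y .
\]
By Chebyshev's inequality, there is $\epsilon_*>0$ such that $\epsilon(m,r)\le\epsilon_*$ implies $(P_r)$. Lemma \ref{sup}, applied to $\tilde v_r/m$, gives a constant $C_1$ with
\[
\tilde v_r\ge m'h\ \text{ in }B_{1/2},\qquad m'=m-C_1\epsilon(m,r).
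\]
We decrease $\epsilon_*$ so that $C_1\epsilon_*\le m_*$.

\emph{Step 2. Decay.} Assume $\epsilon(m,r)\le\epsilon_*$. We have $(m'h-v_r)_+\le\tilde v_r-v_r$ in $B_{1/2}$, and $(m'h-v_r)_+\le(mh-v_r)_+$ everywhere. By scaling and Lemma \ref{replace},
\[
\epsilon(m',\rho r)=\rho^s\int\frac{(m'h-v_r)_+}{(\rho+|y|)^{n+2s}}\dd y\le3^{n+2s}\rho^s\epsilon(m,r)+C\rho^{-n-s}\gamma(K,r).
\]
Fix a dyadic $\rho$ with $3^{n+2s}\rho^s\le\frac12$. Then
\begin{equation}\label{decay}
\epsilon(m',\rho r)\le\tfrac12\epsilon(m,r)+C_2\gamma(K,r).
\end{equation}
The same splitting at $r=1$, with $\tilde v_1\ge2m_*h$ in $B_{1/2}$ and $(P_1)$, gives
\[
\epsilon(2m_*,r_0)\le Cr_0^s+Cr_0^{-n-s}\sigma .
\]
Choose first $r_0$ and then $\sigma$ so small that $2\epsilon(2m_*,r_0)+2C_2\sigma\le\epsilon_*$.

\emph{Step 3. Iteration.} Put $m_0=2m_*$, $\epsilon_j=\epsilon(m_j,r_j)$ and $m_{j+1}=m_j-C_1\epsilon_j$. Suppose that $\sum_{i\le j}\epsilon_i\le\epsilon_*$. Then $m_i\ge2m_*-C_1\epsilon_*\ge m_*$ for $i\le j+1$, and \eqref{decay} applies at $r_0,\dots,r_j$. Summing it gives $\sum_{i\le j+1}\epsilon_i\le2\epsilon_0+2C_2\sigma\le\epsilon_*$. By induction, $m_j\ge m_*$ and $\epsilon_j\le\epsilon_*$ for all $j$. Hence $(P_{r_j})$ holds.
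\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $E=\HH\setminus\Omega$. Choose a dyadic $R\le1$ such that
\begin{equation}\label{choice}
\sum_{r\le R}\gamma(E,r)<\sigma,\qquad \int_{|y|>2R}u^{p-1}|y|^{-n-sp}\dd y>0 .
\end{equation}
Replacing $u$ by $u(R\,\cdot)$, we may assume $R=1$.

Let $\tau>0$. The set $E_\tau=E\cap\overline{B_1}\cap\{h\ge\tau\}$ is compact and meets finitely many cubes. By the definition of $c_Q$, it has a compact neighborhood $K\subset\HH$ with $\sum_{r\le1}\gamma(K,r)\le\sigma$. Let $v$ be the corresponding solution, and put $V=\lambda(v-g)=\lambda v\chi_{B_1}$.

By (F3), $LV\le C\lambda^{p-1}$ in $B_1^+\setminus K$. The support of $(V-\lambda\tau)_+$ lies in $(\overline{B_1}\cap\{h\ge\tau\})\setminus\operatorname{int}K$, which is a compact subset of $\Omega$. Lemma \ref{barrier}, with $F=\{|y|>2\}$, gives
\[
u\ge\lambda(v-\tau)\quad\text{in }B_1,
\]
for a small $\lambda>0$ independent of $\tau$ and $K$. Given $r=r_j$ with $(b+1)r\le1$, take $\tau=r^s$. Proposition \ref{iter} then yields
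\begin{equation}\label{half}
\big|\{y\in B_r(bre_n):u(y)\ge\lambda r^s\}\big|\ge\tfrac12|B_r| .
\end{equation}
Since the $r_j$ form a geometric sequence, \eqref{avg} follows.

Now let $x\in\Omega$ be close to $0$, and choose $r=r_j$ with $\rho r<|x|\le r$. Put $e=d(x)/2\le r/2$, $D=B_e(x)$ and $F=B_r(bre_n)$. By \eqref{half}, $\int_Fu^{p-1}k\dd y\ge c\lambda^{p-1}r^{-s}$ at every point of $D$. By Theorem \ref{t1}, $V=\mu\psi((\cdot-x)/e)$ satisfies $LV\le C\mu^{p-1}e^{-sp}$ in $D$. So, for small $r$, Lemma \ref{barrier} applies with $\tau=0$ and $\mu^{p-1}=c'\lambda^{p-1}e^{sp}r^{-s}$, where $c'$ is a small constant. We conclude that
\begin{equation}\label{local}
u\ge c\,d(x)^{\frac{sp}{p-1}}|x|^{-\frac s{p-1}}\quad\text{a.e.\ in }B_{d(x)/4}(x).
\end{equation}
This implies \eqref{point}.
\end{proof}

\section{Failure of Hopf's lemma when the series diverges}

The main point is that an obstacle lowers the slope by a multiple of its capacity.

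\begin{Proposition}\label{loss}
Let $K\subset B_{1/8}^+$ be compact and $\Sigma(K)=\sum_{Q\subset B_{1/8}}c_Q(K)$. Take $\zeta_0\in C_c^\infty(B_1^+)$ with $0\le\zeta_0\le1$ and $\zeta_0=1$ near $K$. Let $v$ be the solution in $B_1^+\setminus K$ with datum $(1-\zeta_0)h$. Then, with $c=c(n,s,p)>0$,
\[
v\le(1-c\,\Sigma(K))\,h\quad\text{in }B_{1/16}.
\]
\end{Proposition}
\begin{proof}
By Lemma \ref{model}, $0\le v\le h$ and $Lv\le0$ in $B_1^+$. Put $w=h-v$, which vanishes outside $B_1^+$, and $\epsilon=\int w\le C$. We show that $\Sigma(K)\le C\epsilon$, and then that $w\ge c\epsilon h$ in $B_{1/16}$.

\emph{Step 1. Gluing.} Apply Lemma \ref{sup} in balls of radius $\frac18$ centered in $B_{1/2}\setminus B_{1/4}$. It gives $v\ge(1-t)h$ in this annulus, with $t=C\epsilon$. If $t\ge1$, then $\Sigma(K)\le C\epsilon$ by \eqref{cap}. So in Steps 1--3 we assume $t<1$.

Fix $\chi\in C_c^\infty(B_{3/4})$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}$. Put $z=(1-t\chi)h$. Let $z'=\min\{z,v\}$ in $B_{1/2}$ and $z'=z$ elsewhere. Then $z'=z$ outside $B_{1/4}$, and $0\le z-z'\le w$. Define $V=\max\{v,z'\}$. We have
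\[
v\le V\le h,\qquad V=v\ \text{ in }B_{1/2},\qquad V=h\ \text{ outside }B_{3/4}.
\]
By (F3), $LV\le Lv\le0$ in $B_{1/2}^+$. In $B_1^+\setminus\overline{B_{1/3}}$, (F3) and \eqref{cut} give $Lz'\le C\epsilon$, so $LV\le C\epsilon$ there by (F4). A partition of unity gives $LV\le C\epsilon$ in $B_1^+$.

\emph{Step 2. Energy.} Put $W=h-V\in\Wz(B_1^+)$ and $\mathcal A=G(\delta V)-G(\delta h)$. By \eqref{conv} and $\langle Lh,W\rangle=0$,
\[
c[W]^p\le\iint\big(|\delta V|^p-|\delta h|^p\big)\dd\nu=\iint\mathcal A\,\delta V\dd\nu .
\]
Take $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ in $B_{7/8}$. By Step 1,
\[
\iint\mathcal A\,\delta(\eta V)\dd\nu=\langle LV,\eta V\rangle\le C\epsilon .
\]
The product $\mathcal A\,\delta((1-\eta)V)$ vanishes unless, up to symmetry, $y\in B_{3/4}$ and $x\notin B_{7/8}$. In that case it is at most $C|x|^{s(p-1)}W(y)$ in absolute value. Since $W\le w$, its integral is at most $C\epsilon$. Thus $[W]^p\le C\epsilon$.

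\emph{Step 3. Capacity.} Let $Q\subset B_{1/8}$. Then $Q^*\subset B_{1/2}$, where $W=w$. Take a cutoff $\eta_Q$ that equals $1$ near $Q$, is supported in the concentric cube of side $3\ell/2$, and has $|\nabla\eta_Q|\le C/\ell$. The function $w$ is a $W^{s,p}$ limit of functions $w_i$ equal to $h$ near $K$. After mollification, $\min\{1,(2/\ell)^s\eta_Q(w_i)_+\}$ is admissible for $c_Q(K)$. Hence
\[
c_Q(K)\le C[\eta_QW]^p\le C\iint_{Q^*\times Q^*}|\delta W|^p\dd\nu+C\int_{Q^*}\frac{W^p}{x_n^{sp}}\dd x .
\]
The cubes $Q^*$ have bounded overlap. Also $\int_\HH W^px_n^{-sp}\le C[W]^p$, because $W=0$ outside $\HH$. Summing over $Q$ gives $\Sigma(K)\le C[W]^p\le C\epsilon$.

\emph{Step 4. From $\epsilon$ to a point-wise bound.} Let $(x^*,F)$ be either of the pairs
\[
\big(\tfrac34e_n,\ B_1\cap\{y_n\le\tfrac12\}\big),\qquad\big(0,\ B_1\cap\{y_n\ge\tfrac12\}\big).
\]
Take $\chi_1\in C_c^\infty(B_{1/8}(x^*))$ with $0\le\chi_1\le1$ and $\chi_1=1$ in $B_{1/16}(x^*)$. Put
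\[
Z=(1-t_1\chi_1)h-w\chi_F,\qquad t_1=c_1\int_Fw,
\]
with $c_1$ small. For $x\in B_{1/8}(x^*)\cap\HH$ and $y\in F$ we have $|Z(x)-h(y)|\ge c$. Hence \eqref{cut}, (F3) and \eqref{G} give
\[
LZ\ge-Ct_1+c\int_Fw\ge0\quad\text{in }B_{1/8}(x^*)\cap\HH .
\]
Outside this set $v\le Z$. By comparison, $w\ge c_1h\int_Fw$ in $B_{1/16}(x^*)$.

The first pair shows that $\int_{\{y_n\ge1/2\}}w\ge c\int_{\{y_n\le1/2\}}w$, and so $\int_{\{y_n\ge1/2\}}w\ge c\epsilon$. The second pair then gives $w\ge c\epsilon h$ in $B_{1/16}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\Omega\subset B_R$. Take a smooth compactly supported $\eta$ with $0\le\eta\le1$ and $\eta=1$ in $B_{2R}$. By (F3), $L(\eta h)\ge c>0$ in $B_R^+$. By comparison, $u\le Mh$ for some $M$. So
\[
m(r)=\operatorname*{ess\,sup}_{B_r^+}\frac{u_+}h
\]
is nondecreasing and bounded by $M$. Assume that $m(0+)>0$. We will show that $\W(\Omega)<\infty$. Constants may now depend on $M$, $\Lambda$ and $m(0+)$.

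For dyadic $r\le1$ put $U(x)=u(rx)/(r^sm(2r))$. Then $U\le h$ in $B_2$, $U\le Ch$ in $\R^n$, and $LU\le Cr^s$ in $\Omega/r$. Moreover,
\[
T(r):=\int_{|y|\ge2}\frac{(U-h)_+}{|y|^{n+2s}}\dd y\le C\sum_{j\ge1}2^{-js}\big(m(2^{j+1}r)-m(2r)\big).
\]
The sum over $r$ telescopes, so $\sum_{r\le1}T(r)\le CM\sum_jj2^{-js}<\infty$.

Let $E=\HH\setminus\Omega$. Let $K$ be a finite union of sets $Q\cap(E/r)$ with $Q\subset B_{1/8}$, and let $v$ be as in Proposition \ref{loss}. For $0<t\le1$ put $Z=(1+t)v$ in $B_2$ and $Z=U$ elsewhere. Let $x\in B_1^+\setminus K$ and $a=Z(x)\in[0,2]$. By (F3) and \eqref{G},
\begin{align*}
LZ(x)&=\int_{|y|\ge2}\big[G(a-U(y))-G(a-(1+t)h(y))\big]k(x,y)\dd y\\
&\ge-CT(r)+\int_{|y|\ge2}\big[G(a-h(y))-G(a-(1+t)h(y))\big]k(x,y)\dd y\\
&\ge-CT(r)+ct .
\end{align*}
Choose $t=t(r)=C'(T(r)+r^s)$ with $C'$ large. For small $r$ we have $t\le1$ and $LZ\ge LU$ in $B_1^+\cap(\Omega/r)$.

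The function $(U-Z)_+$ vanishes outside $B_1^+$ and is at most $U_+$. By (F1) it belongs to $\Wz(B_1^+\cap(\Omega/r))$. Hence $U\le(1+t)v$ in $B_1$, and Proposition \ref{loss} gives
\[
\frac{m(r/16)}{m(2r)}\le1+t(r)-c\,\Sigma(K).
\]
Fix a dyadic $\kappa$ so small that every cube meeting $\overline{B_\kappa}$ lies in $B_{1/8}$. Taking the supremum over $K$, we obtain
\[
c\,\gamma(E,\kappa r)\le t(r)+\frac{m(2r)-m(r/16)}{m(0+)}
\]
for all small dyadic $r$. The right side is summable in $r$. Thus $\W(\Omega)<\infty$, contrary to the hypothesis.
\end{proof}

\section{Proof of Corollary \ref{cor}}

By \eqref{cap}, the convergence of $\W(\Omega)$ depends only on the cubes near $0$, and
\[
\W(\Omega)\ge c\int_{B_1^+\setminus\Omega}|x|^{-n}\dd x .
\]
In (a) and (b) we have $|x|\le C|x'|$ on $\HH\setminus\Omega$ near $0$. So the divergence of the stated integral implies $\W=\infty$. For the other direction, by \eqref{cap} it suffices to sum $|Q|/|x_Q|^n$ over the cubes near $0$ that meet $\HH\setminus\Omega$.

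(a) Let $Q=Q'\times[\ell,2\ell]$ be such a cube. Then $\varphi\ge\ell$ somewhere in $Q'$, so $\varphi\ge\ell/2$ on a fixed proportion of $Q'$. Hence
\[
\frac{|Q|}{|x_Q|^n}\le C\int_{Q'}\frac{\ell\,\chi_{\{\ell\le2\varphi(x')\}}}{|x'|^n}\dd x' .
\]
Sum over the cubes of side $\ell$, and then over the dyadic $\ell\le2\varphi(x')$. The total is at most $C\int_{|x'|<1}\varphi|x'|^{-n}\dd x'$.

(b) Suppose that $Q$ contains a point $y\notin P$ with $r/2<|y|\le r$, where $r<R$ is dyadic. Then $\ell\le y_n\le r\omega(r)$. So $Q\subset B_{Cr}^+\cap\{x_n\le2r\omega(r)\}$ and $|x_Q|\ge cr$. Together these cubes contribute at most $C\omega(r)$, and $\sum_r\omega(r)<\infty$ by the Dini condition.

(c) At each $z\in\partial\Omega$, use coordinates centered at $z$ in which $P\subset\Omega$. Then $\gamma(\HH\setminus\Omega,r)\le\gamma(\HH\setminus P,r)$. Since $\Omega$ is bounded and $u$ is not a.e.\ zero, a single small radius satisfies \eqref{choice} for all $z$, with the integral bounded below uniformly. So the constant in \eqref{local} and the neighborhood where it holds are uniform in $z$. Given $x\in\Omega$ near $\partial\Omega$, take $z$ to be a nearest boundary point. Then $|x-z|=d(x)$, and \eqref{local} gives $u\ge c\,d(x)^s$ a.e.\ in $B_{d(x)/4}(x)$. \qed

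\end{document}
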